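\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\p}{\partial}

\title{Generalized symmetries and conservation laws of the (2+1)-dimensional time fractional Kadomtsev-Petviashvili equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The (2+1)-dimensional time fractional Kadomtsev-Petviashvili (KP) equation is known to have three Lie point symmetries. We determine its symmetries of every differential order, allowing arbitrary smooth dependence on the time history of the solution, and we do so for a general memory kernel. On solutions that start from rest, the symmetries are spanned by the translations, together with a scaling exactly when the kernel is of Riemann-Liouville type. For the Riemann-Liouville equation with unrestricted solutions, it follows that the three known generators span all analytic generalized symmetries. We also construct scale-invariant solutions containing four arbitrary Gevrey functions, and we prove that the conserved currents of all orders form exactly four families.
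\end{abstract}

\section{Introduction}

The Kadomtsev-Petviashvili equation \cite{KP}
\[ u_{xt}-uu_{xx}-u_x^2-u_{xxxx}=u_{yy} \tag{1.1} \]
governs weakly nonlinear long waves with slow transverse variation. Schwarz \cite{Sch} and David et al.\ \cite{DKLW} found that its Lie algebra contains three arbitrary functions of time. Anco and Recio \cite{AR} studied its conservation laws that involve an arbitrary function of time. Recently, Chapovskyi and Koval \cite{CK} determined its point and contact symmetries completely, and Serwa \cite{Se} classified the multipliers of order at most two for a fifth-order KP family.

This paper concerns the time fractional KP equation
\[ D_t^\alpha u_x-uu_{xx}-u_x^2-u_{xxxx}=u_{yy},\qquad 0<\alpha<1, \tag{1.2} \]
and, more generally, the equation with memory
\[ \Lambda u_x-uu_{xx}-u_x^2-u_{xxxx}=u_{yy},\qquad \Lambda f(t)=\frac{d}{dt}\int_0^t\rho(t-s)f(s)\,ds. \tag{1.3} \]
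Operators of this form are studied in general fractional calculus \cite{Ko}. We assume only that
\[ \rho\in C^1(0,\infty)\ \text{is not constant},\qquad \int_0^1|\rho|\,dt+\int_1^\infty|\rho'|\,dt<\infty. \tag{1.4} \]
The Riemann-Liouville derivative $D_t^\alpha$ has $\rho=t^{-\alpha}/\Gamma(1-\alpha)$. Multi-term, tempered and exponential kernels also satisfy (1.4).

Buckwar and Luchko \cite{BL} applied scaling groups to fractional diffusion. Gazizov et al.\ developed the Lie method for fractional equations \cite{GKL} and gave examples of nonlocal symmetries \cite{GKL2}. Leo et al.\ \cite{LST} treated several independent variables, and Zhang and Zheng \cite{ZZ} described the form of the point symmetries of time fractional evolution systems. The work closest to ours is that of Yu and Feng \cite{YF}. They found that the Lie point symmetries of Eq.~(1.2) are spanned by three generators, whose characteristics are, up to sign,
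\[ u_x,\qquad u_y,\qquad S=tu_t+\tfrac{\alpha}{3}xu_x+\tfrac{2\alpha}{3}yu_y+\tfrac{2\alpha}{3}u. \tag{1.5} \]
They also reduced Eq.~(1.2) to an Erd\'elyi-Kober equation, proposed power series for its solutions, and built conserved vectors from the solution $\varphi(t)y$ of the adjoint equation.

The classifications in \cite{ZZ,YF} start from a point transformation and split a Leibniz series by treating the fractional derivatives in it as independent. They leave open whether there are symmetries of higher order, or symmetries that themselves have memory. Classifications in all orders are known for some integer-order equations (see, e.g., \cite{Va}), but we know of none for a nonlinear time fractional equation.

Our aim is to settle these questions for Eqs.~(1.2) and (1.3). We prove the following.
\begin{enumerate}
\item On solutions that start from rest, every symmetry of Eq.~(1.3) of finite order in $x,y$, however nonlocal in $t$, is a linear combination of $u_t,u_x,u_y$ and $S$. The last occurs if and only if $\rho$ is a multiple of $t^{-\alpha}$ (Theorem 2.5).
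\item Every analytic generalized symmetry of Eq.~(1.2), of any order, is identically a linear combination of the characteristics (1.5) (Theorem 2.7).
\item Eq.~(1.2) has scale-invariant solutions containing four arbitrary Gevrey functions (Theorem 3.1).
\item The adjoint solutions and conserved currents of Eq.~(1.3), of all orders, form exactly four families (Theorems 4.1 and 4.2).
\end{enumerate}

We regard Eq.~(1.3) as an equation in $x,y$ whose unknown takes values in an algebra of functions of $t$, so no Leibniz series is needed. The bound on the order adapts to this setting the three-wave argument of Zakharov and Schulman \cite{ZS} and the symbolic method \cite{SW,MN}. The construction of solutions follows Holmgren's idea of solving in $x$ with Gevrey data in $t$; see \cite{LR} for a nonlinear version.

Section 2 classifies the symmetries. Section 3 constructs the invariant solutions, Section 4 determines the conservation laws, and Section 5 concludes.

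\section{Generalized symmetry analysis of Eqs. (1.2) and (1.3)}

Let $\A_\varepsilon$ be the Fr\'echet space of smooth functions of $t$ that vanish for $t\le\varepsilon$, and let $\A=\bigcup_{\varepsilon>0}\A_\varepsilon$. Every $f\in\A$ equals $fg$ for some $g\in\A$. The dual $\A'$ consists of the distributions on $(0,\infty)$ whose support is bounded above.

On $\A$ we have $\Lambda f=\rho*f'$. Hence $\Lambda$ acts continuously on each $\A_\varepsilon$ and commutes with $\p_t$. Integrating $\int\rho(r)f'(t-r)\,dr$ by parts over $r>1$ gives, in the supremum norm,
\[ \|\Lambda f\|\le C_0(\|f\|+\|f'\|). \tag{2.1} \]
If $t$ lies to the right of the support of $f$, then
\[ \Lambda f(t)=\int\rho'(t-s)f(s)\,ds. \tag{2.2} \]

A \emph{resting solution} is a smooth solution of Eq.~(1.3) on $(0,\infty)\times\Omega$, with $\Omega\subset\mathbb R^2$ open, that vanishes for $t\le\varepsilon$ for some $\varepsilon>0$. We consider characteristics
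\[ Q[u]=q(t,x,y)+\Phi\Big(x,y,\big(\p_x^i\p_y^ju(\cdot,x,y)\big)_{i+j\le r}\Big),\qquad \Phi(x,y,0)=0. \tag{2.3} \]
Here $r$ is arbitrary and $q$ is smooth for $t>0$. For each $\varepsilon$, the map $\Phi$ is smooth from $\mathbb R^2\times\A_\varepsilon\times\dots\times\A_\varepsilon$ to some $\A_{\varepsilon'}$, meaning that all its iterated directional derivatives exist and are jointly continuous.

This class contains every \emph{differential function}, that is, every smooth function of $t>0$, $x$, $y$, $u$ and finitely many derivatives of $u$. It also allows fractional derivatives and integrals of any order, delays, and nested nonlinear combinations of these.

We call $Q$ a \emph{symmetry} if
\[ D_y^2Q+D_x^4Q+D_x^2(uQ)-\Lambda D_xQ=0 \tag{2.4} \]
on every resting solution. This is weaker than requiring (2.4) on all solutions. We first show that there are enough resting solutions to split (2.4).

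We call a compactly supported function \emph{Gevrey} if its derivatives of order $n$ are bounded by $C^{n+1}n!^2$. This class contains cutoff functions. It is stable under products, multiplication by analytic functions, and analytic changes of variables \cite{Ro}.

\begin{lemma}
Let $U_0,\dots,U_3$ be Gevrey functions of $(t,y)$ with compact support in $t>0$, and define
\[ U_{n+4}=\Lambda U_{n+1}-\p_y^2U_n-\frac12\sum_{j=0}^{n+2}\binom{n+2}{j}U_jU_{n+2-j},\qquad n\ge0. \tag{2.5} \]
For some $\delta>0$, the series $u=\sum U_nx^n/n!$ and all its derivatives converge uniformly for $|x|\le\delta$, and $u$ is a resting solution.
\end{lemma}

\begin{proof}
Associate with $f(t,y)$ the series
\[ M(f)=\sum_{i,j\ge0}\|\p_t^i\p_y^jf\|\,\frac{z^{3i+2j}}{(3i+2j)!}. \]
Since $(i+j)!^2\le(3i+2j)!$, the series $M(U_0),\dots,M(U_3)$ converge near $z=0$. Write $\ll$ for coefficientwise inequality. The Leibniz rule, the inequality $\binom{i}{i'}\binom{j}{j'}\le\binom{3i+2j}{3i'+2j'}$ and (2.1) give
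\[ M(fg)\ll M(f)M(g),\quad M(\Lambda f)\ll C_0(1+\p_z^3)M(f),\quad M(f_{yy})\ll\p_z^4M(f). \]
By the Cauchy-Kovalevskaya theorem, the problem
\[ W_{xxxx}=C_0(1+\p_z^3)W_x+W_{zzzz}+\tfrac12(W^2)_{xx},\qquad \p_x^nW|_{x=0}=M(U_n)\quad(n\le3), \]
has an analytic solution near the origin. Induction with (2.5) gives $M(U_n)\ll\p_x^nW|_{x=0}$ for all $n$. Thus there is $\delta>0$ with $\sum_n(2\delta)^n\|\p_t^i\p_y^jU_n\|/n!<\infty$ for all $i,j$. By (2.1), $\Lambda$ may be applied term by term, and (2.5) is then Eq.~(1.3). If the data vanish for $t\le\varepsilon$, so does every $U_n$.
\end{proof}

A \emph{formal solution} at $(x_0,y_0)$ is a power series in $x-x_0$ and $y-y_0$, with coefficients in some $\A_\varepsilon$, that satisfies Eq.~(1.3).

\begin{lemma}
Any finite set of coefficients of a formal solution can be approximated in $\A_{\varepsilon/2}$ by the corresponding Taylor coefficients of resting solutions.
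\end{lemma}

\begin{proof}
Take $x_0=y_0=0$. By (2.5), the given coefficients depend continuously on finitely many of the functions $\p_x^i\p_y^ju(\cdot,0,0)$ with $i\le3$. Approximate these by Gevrey functions $f_{ij}(t)$, by cutting off at large $t$ and convolving with a Gevrey mollifier. Apply Lemma 2.1 to $U_i=\chi(y)\sum_jf_{ij}(t)y^j/j!$, where $\chi$ is a Gevrey cutoff equal to $1$ near $0$.
\end{proof}

By continuity, (2.4) therefore holds on all formal solutions. Solving Eq.~(1.3) for $u_{yy}$ shows that formal solutions are freely parametrized by $u_i=\p_x^iu$ and $w_i=\p_x^iu_y$, $i\ge0$. So we may regard $Q$ as a function of $x,y$ and finitely many independent variables $u_i,w_i\in\A$. Then (2.4) is an identity, with
\[ \begin{aligned} &D_xu_i=u_{i+1},\qquad D_xw_i=w_{i+1},\\ &D_yu_i=w_i,\qquad D_yw_i=D_x^i(\Lambda u_1-u_4-u_0u_2-u_1^2).\end{aligned} \tag{2.6} \]

The next lemma is the algebraic obstruction to higher orders. We write $p=(k,l)$, $p_j=(k_j,l_j)$ and $p_3=p_1+p_2$, and we complexify linear maps when necessary.

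\begin{lemma}
Let $\mathcal M$ be $\A$ or $\A'$, and let $a,b:\A\to\mathcal M$ be linear. Let $n\ge2$, $\nu\in\{0,2\}$ and $s(p)=k^na+k^{n-2}l\,b$. Suppose that for all $f,g\in\A$ there is a polynomial $h(p_1,p_2)$ with coefficients in $\mathcal M\otimes\mathbb C$ such that
\[ (l_3^2+k_3^4)\,h=k_3^\nu\big[s(p_3)(fg)-g\,s(p_1)f-f\,s(p_2)g\big] \tag{2.7} \]
whenever $l_1^2=-k_1^4$ and $l_2^2=-k_2^4$. Then $a=0$. If $n\ge3$, then also $b=0$.
\end{lemma}

\begin{proof}
Let $\iota$ be either square root of $-1$, and put $p_1=(1,\iota)$, $p_2=(\kappa,\pm\iota\kappa^2)$. Then
\[ l_3^2+k_3^4=4\kappa+(6\mp2)\kappa^2+4\kappa^3,\qquad h=h_0+h_1\kappa+O(\kappa^2), \]
where $h_0$ and $h_1$ do not depend on the sign $\pm$. The bracket in (2.7) equals
\[ \big[(1+\kappa)^na+\iota(1+\kappa)^{n-2}(1\pm\kappa^2)b\big](fg)-g\,(a+\iota b)f-\kappa^nf\,(a\pm\iota b)g. \]
It must vanish at $\kappa=0$ for both values of $\iota$. Hence $b(fg)=g\,b(f)$, and by symmetry $b(fg)=f\,b(g)$. The coefficient of $\kappa$ in (2.7) gives
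\[ 4h_0=\big(na+(n-2)\iota b\big)(fg). \]
Subtracting the coefficients of $\kappa^2$ for the two signs gives
\[ -4h_0=2\iota\,b(fg)\quad(n\ge3),\qquad -4h_0=2\iota\big(b(fg)-f\,b(g)\big)=0\quad(n=2). \]
Thus $n(a+\iota b)(fg)=0$ if $n\ge3$, and $a(fg)=0$ if $n=2$. Since $\iota$ takes both values and every element of $\A$ is a product, the lemma follows.
\end{proof}

\begin{lemma}
A symmetry depends only on $x,y,u_0,u_1,w_0$.
\end{lemma}

\begin{proof}
Give $u_i$ weight $i$ and $w_i$ weight $i+2$. Let $G$ be a smooth function of $x,y$ and these variables, and let $N$ be the largest weight of a variable on which it depends. Put
\[ a=\frac{\p G}{\p u_N},\qquad b=\frac{\p G}{\p w_{N-2}},\qquad s(p)=k^Na+k^{N-2}l\,b, \]
with $b=0$ if $N<2$. At each point, $a$ and $b$ are linear maps defined on $\A$.

Let $e(p,f)$ be the constant vector with components $\delta u_i=k^if$, $\delta w_i=k^ilf$. Put $e_1=e(p_1,f)$, $e_2=e(p_2,g)$, and let
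\[ \sigma(G)=d^2G(e_1,e_2) \]
be the second differential of $G$ on these vectors. We view it as a polynomial modulo $l_j^2=-k_j^4$, $j=1,2$, graded by $\deg k_j=1$ and $\deg l_j=2$. The monomials of degree at most one in each $l_j$ form a basis. Hence $\deg\sigma(G)\le m$ for all $f,g$ means that the second derivatives of $G$ in pairs of variables of total weight greater than $m$ vanish.

Suppose that this holds at all points for some $m\ge N-2$, and let $h$ be the part of $\sigma(G)$ of degree $m$. Put $\epsilon=1$ if $m=N-2$, and $\epsilon=0$ otherwise. First, $\sigma(D_xG)=(D_x+k_3)\sigma(G)$, where $D_x$ acts on the coefficients. Next, write $D_y=\p_y+K$, with the vector field $K$ given by (2.6). Then
\[ \sigma(D_yG)=D_y\sigma(G)+d^2G(dK\,e_1,e_2)+d^2G(e_1,dK\,e_2)+dG\big(d^2K(e_1,e_2)\big). \]
Because $l_j^2=-k_j^4$, each component of $dK\,e_j$ equals that of $l_je_j$ up to terms of lower degree. The vector $d^2K(e_1,e_2)$ has components $\delta u_i=0$, $\delta w_i=-k_3^{i+2}fg$. So $\sigma(D_yG)$ has degree at most $m+2$, and its part of that degree is $l_3h-\epsilon k_3^Nb(fg)$.

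The function $D_yG$ involves weights at most $N+2$, and $\p(D_yG)/\p w_N=a$. Repeating the step, we find that the part of degree $m+4$ of $\sigma(D_y^2G+D_x^4G)$ is
\[ (l_3^2+k_3^4)\,h-\epsilon k_3^2\,s(p_3)(fg). \tag{2.8} \]

Now take $G=Q$ and apply $\sigma$ to (2.4). The term $\Lambda D_xQ$ contributes degree at most $m+1$. In degree $m+4$, the term $D_x^2(uQ)$ contributes $\epsilon k_3^2[g\,s(p_1)f+f\,s(p_2)g]$.

If $m>N-2$, we obtain $(l_3^2+k_3^4)h=0$. On each of the four branches $l_j=\pm\sqrt{-1}\,k_j^2$, the first factor is a nonzero polynomial in $k_1,k_2$. Thus $h=0$, and $m$ can be lowered. We may therefore take $m=N-2$, which gives (2.7) at every point with $n=N$ and $\nu=2$. By Lemma 2.3, $N\ge3$ is impossible, and $\p Q/\p u_2=0$ if $N=2$.
\end{proof}

\begin{theorem}
Let $\rho$ satisfy (1.4). Up to characteristics that vanish on resting solutions, the symmetries of Eq.~(1.3) are spanned by
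\begin{itemize}
\item[(i)] $u_t$, $u_x$, $u_y$ and $S$, if $\rho=Ct^{-\alpha}$ with $0<\alpha<1$;
\item[(ii)] $u_t$, $u_x$ and $u_y$, for every other kernel.
\end{itemize}
\end{theorem}

\begin{proof}
We use three facts.

(a) If $D_xG$ depends only on $x,y,u_0$, then $G$ depends only on $x,y$. Indeed, if $u_i$ is the last of $u_0,u_1,\dots$ on which $G$ depends, then $\p(D_xG)/\p u_{i+1}=\p G/\p u_i\ne0$. The same argument applies to the $w_i$.

(b) A linear map of $\A$ that commutes with all multiplications by elements of $\A$ is multiplication by a smooth function of $t>0$. A derivation of $\A$ has the form $\tau(t)\p_t$. Both kinds of maps are local, by a cutoff argument, so these are the standard facts about $C^\infty(0,\infty)$.

(c) If $\varphi(t)$ is smooth and $[\Lambda,\varphi]$ is a multiplication operator, then $\varphi$ is constant. Indeed, (2.2) gives $\rho'(r)(\varphi(s+r)-\varphi(s))=0$ for all $r,s>0$. So $\varphi(s+r)=\varphi(s)$ for all $s>0$ and all $r$ in some open interval. Differentiating in $s$ and in $r$ gives $\varphi'(s)=\varphi'(s+r)=0$.

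By Lemma 2.4, the differential of $Q$ is described by the operators
\[ \zeta=\p Q/\p u_0,\qquad \xi=\p Q/\p u_1,\qquad \theta=\p Q/\p w_0 \]
on $\A$. Write $\p=D_x$ and
\[ A=\xi\p+\zeta,\qquad H=-\p^4-u\p^2+(\Lambda-2u_x)\p-u_{xx}. \]
Then (2.4) reads $D_y^2Q=HQ$. Its variation along a formal solution $v$ of $v_{yy}=Hv$ is
\[ (D_y^2-H)(Av+\theta v_y)+(Qv)_{xx}=0. \]
The $x$-derivatives of $v$ and $v_y$ are arbitrary. We therefore get two identities between differential operators in $x$, in which subscripts denote total derivatives of the coefficients:
\begin{align}
&2A_y+\theta_{yy}+[\theta,H]=0, \tag{2.9}\\
&A_{yy}+[A,H]+2\theta_yH+\theta H_y+\p^2\circ Q=0. \tag{2.10}
\end{align}

The coefficient of $\p^3$ in (2.9) is $4\theta_x$, so $\theta$ depends only on $y$, by (a). The coefficient of $\p^2$ is then $[u,\theta]$. By (b), $\theta$ is multiplication by a function $\theta(t,y)$. The remaining coefficients give
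\[ [\Lambda,\theta]=2\xi_y,\qquad 2\zeta_y+\theta_{yy}=0. \tag{2.11} \]

The coefficient of $\p^4$ in (2.10) gives $2\xi_x=\theta_y$. So the operator $\xi$ depends only on $x,y$, and $\xi_{xx}=0$. The coefficient of $\p^3$ gives $4\zeta_x+[u,\xi]=0$. By (a), $\zeta$ depends only on $x,y$. Setting $u=0$ shows that $\zeta_x=0$, and then $\xi$ is a multiplication operator by (b). In particular,
\[ Q=\zeta(u)+\xi u_x+\theta u_y+q. \]
The coefficient of $\p^2$ in (2.10) is now
\begin{align*}
&[\xi,\Lambda]+2u\xi_x-\xi u_x+[u,\zeta]-2\theta_yu-\theta u_y+Q\\
&\qquad=[\xi,\Lambda]+q+\zeta(u)+[u,\zeta]-\theta_yu.
\end{align*}
It vanishes for every $u\in\A$. Hence
\[ [\Lambda,\xi]=q,\qquad \zeta(uf)=\zeta(u)f+u\zeta(f)-\theta_yuf\quad(u,f\in\A). \tag{2.12} \]
The second relation says that $\zeta-\theta_y$ is a derivation, so
\[ Q=\tau(t,y)u_t+\xi u_x+\theta u_y+\theta_yu+q. \tag{2.13} \]

Apply (c) to the first relations in (2.11) and (2.12). It shows that $\theta$ and $\xi$ do not depend on $t$, so $\xi_y=0$ and $q=0$. Then $\theta_{yy}=2\xi_{xy}=0$ and $\zeta_y=0$. Thus, with constants $c,c_2,c_3$,
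\[ \xi=cx+c_2,\qquad \theta=2cy+c_3,\qquad \zeta=\tau(t)\p_t+2c. \]

On the zero solution, the coefficient of $\p$ in (2.10) is $[\zeta,\Lambda]-\Lambda\xi_x+2\theta_y\Lambda$. Therefore $[\Lambda,\tau]\p_t=3c\Lambda$. Since $\p_t$ maps $\A$ onto $\A$, this means
\[ [\Lambda,\tau]f=3c\,\rho*f\qquad(f\in\A). \tag{2.14} \]
Taking the commutator with $\p_t$ gives $[\Lambda,\tau']=0$, so $\tau=c_0+c_1t$ by (c). Now (2.2) and (2.14) give
\[ -c_1r\rho'(r)=3c\rho(r)\qquad(r>0). \]
If $c_1=0$, then $c=0$. If $c_1\ne0$, then $\rho=Cr^{-\alpha}$ with $\alpha=3c/c_1$, and (1.4) forces $0<\alpha<1$. Hence $Q=c_0u_t+c_1S+c_2u_x+c_3u_y$, with $c_1=0$ in case (ii).

Conversely, $u_t,u_x,u_y$ satisfy (2.4), because $\Lambda$ commutes with all three derivatives on resting solutions. In case (i), the scaling
\[ u(t,x,y)\mapsto\lambda^2u(\lambda^{3/\alpha}t,\lambda x,\lambda^2y),\qquad\lambda>0, \tag{2.15} \]
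preserves Eq.~(1.3), and its derivative at $\lambda=1$ is $3S/\alpha$.
\end{proof}

The argument up to (2.13) also applies to $\Lambda=\p_t$. So every symmetry (2.3) of the classical equation (1.1) is likewise equivalent to a point symmetry. For infinitesimal contact symmetries this was shown in \cite{CK}.

For Eq.~(1.2) and differential functions, we now remove the restriction to resting solutions. We call a differential function \emph{analytic} if, for fixed $t,x,y$, it is real analytic in $u$ and its derivatives. Polynomials in these variables with smooth coefficients are examples.

\begin{lemma}
An analytic differential function that vanishes on all resting solutions of Eq.~(1.2) is identically zero.
\end{lemma}

\begin{proof}
By Lemma 2.2, such a function $G$ vanishes on all formal solutions. We show that its first partial derivatives with respect to $u$ and the derivatives of $u$ then do so too. By induction, all Taylor coefficients of $G$ at the zero solution vanish, which proves the lemma.

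Fix $(t_0,x_0,y_0)$ and a formal solution $u$ at $(x_0,y_0)$. Let $G'$ and $G''$ be the first and second differentials of $G$, in its finitely many real arguments, at this point and solution. Consider functionals on power series $v$ that are finite sums
\[ \beta(v)=\sum_{i,j}\big\langle\phi_{ij},\p_x^i\p_y^jv(\cdot,x_0,y_0)\big\rangle,\qquad\phi_{ij}\in\A'. \]
Call $\beta$ \emph{finitely supported} if every $\phi_{ij}$ has finite support. The functional $G'$ is finitely supported and vanishes on the kernel of $L=\p_y^2-H$. Replace $v_{yy}$ repeatedly by $Lv+Hv$. This gives $G'=\beta\circ L$ for some $\beta$, because the remainder involves only $\p_x^iv$ and $\p_x^iv_y$, which are arbitrary on $\ker L$.

Given $v_1,v_2\in\ker L$, take a two-parameter family of formal solutions through $u$ with first derivatives $v_1,v_2$. Its mixed derivative $v_{12}$ satisfies $Lv_{12}=-(v_1v_2)_{xx}$. Differentiating $G=0$ along the family gives
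\[ \beta\big((v_1v_2)_{xx}\big)=G''(v_1,v_2). \]
So the left side is a bilinear form of finite rank on $\ker L$.

We claim that $\beta$ is finitely supported. Delete from $\beta$ all terms whose $\phi_{ij}$ has finite support; the rank stays finite. Suppose that some terms remain, and let $n$ be the largest value of $i+2j$ among them. Take $v_1,v_2$ with data $e(p_1,f)$, $e(p_2,g)$, where $l_j=\sqrt{-1}\,k_j^2$. The form becomes a polynomial in $k_1,k_2$ whose coefficients are forms of finite rank in $f,g$. Its part of degree $n+2$ is
\[ \sum_{i+2j=n}k_3^{i+2}l_3^j\,\langle\phi_{ij},fg\rangle, \]
summed over the remaining terms. The polynomials $k_1+k_2$ and $k_1^2+k_2^2$ are algebraically independent, so each of these forms $\langle\phi_{ij},fg\rangle$ has finite rank. But test functions concentrated near distinct points show that the rank is at least the number of points in the support of $\phi_{ij}$. This contradiction proves the claim.

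All terms of $L$ other than $-\Lambda\p_x$ are local in $t$. Since $\beta$ and $\beta\circ L$ are finitely supported, each $\phi_{ij}\circ\Lambda$ has finite support. Suppose that $\phi_{ij}\ne0$, and let $t_1$ be the last point of its support. By (2.2), just to the left of $t_1$ the distribution $\phi_{ij}\circ\Lambda$ is a nontrivial combination of the powers $(t_1-s)^{-\alpha-1-m}$, $m\ge0$. Its support is then infinite. Hence $\beta=0$ and $G'=0$.
\end{proof}

\begin{theorem}
Let $Q$ be a differential function that is either analytic and of any order, or smooth and of first order. Suppose that $Q$ satisfies the linearization of Eq.~(1.2) on every solution that is smooth for $t>0$. Then $Q$ is identically a linear combination of $u_x$, $u_y$ and $S$.
\end{theorem}

\begin{proof}
By Theorem 2.5, $Q=c_0u_t+c_1S+c_2u_x+c_3u_y$ on resting solutions. In the analytic case, this is an identity by Lemma 2.6. In the first-order case, it is an identity by Lemma 2.2, since $u,u_t,u_x,u_y$ take arbitrary values at a point on formal solutions.

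The function
\[ u=x+\frac{y^2}{2}\Big(\frac{t^{-\alpha}}{\Gamma(1-\alpha)}-1\Big) \]
solves Eq.~(1.2). On it, $u_x$, $u_y$ and $S$ satisfy (2.4), as one sees by differentiating its spatial translates and its images under (2.15). For $u_t$, the left side of (2.4) is $-\alpha t^{-\alpha-1}/\Gamma(1-\alpha)\ne0$. Hence $c_0=0$.
\end{proof}

The first-order case contains the classification of point symmetries in \cite{YF}. The usual condition $\tau|_{t=0}=0$ is here a consequence and does not have to be imposed.

\section{Similarity reduction and invariant solutions of Eq. (1.2)}

Solutions invariant under (2.15) have the form
\[ u=t^{-2\alpha/3}f(\omega_1,\omega_2),\qquad\omega_1=xt^{-\alpha/3},\quad\omega_2=yt^{-2\alpha/3}, \tag{3.1} \]
where $f$ satisfies the Erd\'elyi-Kober equation (3.3) of \cite{YF}. In that paper $f$ is expanded in powers of $\omega_1,\omega_2$. This produces terms $t^\mu$ in $u_x$ with $\mu\le-1$, for which the Riemann-Liouville integral diverges, and their fractional derivatives are replaced by zero. However, the finite-part value $\Gamma(\mu+1)t^{\mu-\alpha}/\Gamma(\mu+1-\alpha)$ is in general nonzero. That construction therefore does not establish that the series solve Eq.~(1.2).

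We avoid divergent integrals by using the invariants $xy^{-1/2}$ and $\omega=ty^{-3/(2\alpha)}$, and expanding only in the first.

\begin{theorem}
Let $g_0,\dots,g_3$ be arbitrary Gevrey functions of $\omega$ with compact support in $(0,\infty)$. Put $E_n=\frac{n+2}{2}+\frac{3}{2\alpha}\omega\frac{d}{d\omega}$ and
\[ g_{n+4}=D_\omega^\alpha g_{n+1}-E_n(E_n+1)g_n-\frac12\sum_{j=0}^{n+2}\binom{n+2}{j}g_jg_{n+2-j}. \tag{3.2} \]
For some $\delta>0$, the series
\[ u=\frac1y\sum_{n=0}^\infty\frac{1}{n!}\,g_n\big(ty^{-3/(2\alpha)}\big)\Big(\frac{x}{\sqrt y}\Big)^n \tag{3.3} \]
and all its derivatives converge locally uniformly for $t>0$, $y>0$, $|x|<\delta\sqrt y$. Its sum is a scale-invariant solution of Eq.~(1.2), and the Riemann-Liouville integral converges absolutely. Different quadruples give different solutions.
\end{theorem}

\begin{proof}
Let $V_n=y^{-(n+2)/2}g_n(\omega)$. Then
\[ D_t^\alpha V_{n+1}=y^{-(n+6)/2}D_\omega^\alpha g_{n+1},\qquad \p_y^2V_n=y^{-(n+6)/2}E_n(E_n+1)g_n, \]
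and $V_jV_{n+2-j}=y^{-(n+6)/2}g_jg_{n+2-j}$. So the $V_n$ satisfy (2.5) for $y>0$.

Choose a Gevrey cutoff $\chi(y)$ supported in $(1/2,2)$ and equal to $1$ on an open interval $J\ni1$. Lemma 2.1 applies to the data $U_n=\chi V_n$, $n\le3$. The recurrence (2.5) is local in $y$, so $U_n=V_n$ for $y\in J$ and all $n$. Thus (3.3) converges and solves Eq.~(1.2) for $t>0$, $y\in J$, $|x|<\delta$.

Each term of (3.3) is invariant under (2.15), and the images of this region under the scaling cover the stated domain. For fixed $x,y$, the sum is smooth in $t$ and vanishes near $t=0$, so the fractional integral converges absolutely. Finally, $g_n(t)=\p_x^nu(t,0,1)$.
\end{proof}

By (3.1), the functions $f(\omega_1,\omega_2)=u(1,\omega_1,\omega_2)$ solve the reduced equation of \cite{YF} in the region $\omega_2>0$, $|\omega_1|<\delta\sqrt{\omega_2}$.

\section{Conservation laws of Eqs. (1.2) and (1.3)}

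If $C^t$ may have arbitrary memory, the relation $D_tC^t+D_xC^x+D_yC^y=0$ places no restriction on $C^x,C^y$, since it can be solved for $C^t$ by integration. We therefore use its time-integrated form.

A \emph{conserved current} is a pair $(C^x,C^y)$ of real-valued smooth functions of $x,y$ and finitely many $\p_x^i\p_y^ju(\cdot,x,y)\in\A$ such that
\[ D_xC^x+D_yC^y=0 \tag{4.1} \]
on resting solutions. It is \emph{trivial} if it equals $(-D_yZ,D_xZ)$ on these solutions for some function $Z$ of the same kind. A conserved vector with $C^t=0$, the form considered in \cite{YF}, gives a current for each fixed $t$. Any other conserved vector gives one on integration over a time interval at whose ends $C^t$ vanishes.

By Lemma 2.2, (4.1) is an identity in the variables $u_i,w_i$. Let $\Lambda^*$ be the transpose of $\Lambda$ on $\A'$. The adjoint of (2.4) is $D_y^2P=H^*P$, that is,
\[ D_y^2P+D_x^4P+uD_x^2P+\Lambda^*D_xP=0. \tag{4.2} \]
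Here $P$ is an $\A'$-valued function of $x,y$ and finitely many $u_i,w_i$, and $\langle P,f\rangle$ is jointly smooth in these variables and $f\in\A$.

\begin{theorem}
The solutions of (4.2) are exactly
\[ P=\psi_0+y\psi_1+\Big(x-\frac{y^2}{2}\Lambda^*\Big)\psi_2+\Big(xy-\frac{y^3}{6}\Lambda^*\Big)\psi_3,\qquad\psi_0,\dots,\psi_3\in\A'. \tag{4.3} \]
\end{theorem}

\begin{proof}
Suppose that $P$ depends on some $u_i$ or $w_i$, and use the notation of the proof of Lemma 2.4 with $G=P$. Apply $\sigma$ to (4.2). In degree $m+4$, the first two terms contribute (2.8), the last contributes nothing, and the third contributes
\[ \epsilon\big[g\,k_1^2s(p_1)f+f\,k_2^2s(p_2)g\big]. \]
As before, $m$ can be lowered to $N-2$. We then obtain (2.7) with $\nu=0$, $n=N+2$, and $k^2s(p)$ in place of $s(p)$. Lemma 2.3 gives $a=0$, and also $b=0$ if $N\ge1$. For $N=0$ we have $b=0$ by definition. This contradicts the choice of $N$.

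So $P$ depends only on $x,y$. As $u$ is arbitrary, (4.2) splits into
\[ P_{xx}=0,\qquad P_{yy}+\Lambda^*P_x=0. \tag{4.4} \]
The general solution of (4.4) is (4.3).
\end{proof}

\begin{theorem}
Up to a trivial current, every conserved current of Eq.~(1.3) is
\[ \begin{aligned}
C^x&=\big\langle P,\,u_{xxx}+uu_x-\Lambda u\big\rangle-\big\langle P_x,\,u_{xx}+\tfrac12u^2\big\rangle,\\
C^y&=\langle P,u_y\rangle-\langle P_y,u\rangle
\end{aligned} \tag{4.5} \]
for a unique $P$ of the form (4.3). Conversely, each pair (4.5) is a conserved current.
\end{theorem}

\begin{proof}
For (4.5), using $P_{xx}=0$, we find
\[ D_xC^x+D_yC^y=\big\langle P,\,u_{yy}+u_{xxxx}+(uu_x)_x-\Lambda u_x\big\rangle-\big\langle P_{yy}+\Lambda^*P_x,\,u\big\rangle. \]
This vanishes by (1.3) and (4.4).

Given any conserved current, define the variational derivatives
\[ P=\sum_i(-D_x)^i\frac{\p C^y}{\p w_i},\qquad R=\sum_i(-D_x)^i\frac{\p C^y}{\p u_i}. \]
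Vary (4.1) along a solution of $v_{yy}=Hv$ and integrate by parts in $x$. This shows that
\[ \langle D_yR+H^*P,\,v\rangle+\langle R+D_yP,\,v_y\rangle \]
is the total $x$-derivative of an expression linear in the free variables $\p_x^iv$, $\p_x^iv_y$. A nonzero derivative of this kind contains an $x$-derivative of $v$ or $v_y$. Hence $R=-D_yP$ and $D_y^2P=H^*P$, and $P$ has the form (4.3) by Theorem 4.1.

The current (4.5) with this $P$ has the same variational derivatives. After subtracting it, we may assume $P=R=0$. We finish with the usual homotopy argument \cite{Ol}. Integration by parts shows that $\frac{d}{d\lambda}C^y(x,y,\lambda u,\lambda w)$ is a total $x$-derivative. Integrate over $0\le\lambda\le1$ and include an $x$-antiderivative of $C^y(x,y,0,0)$. This gives $C^y=D_xZ$.

Then $D_x(C^x+D_yZ)=0$. By fact (a) in the proof of Theorem 2.5, $C^x+D_yZ$ is a function of $y$ alone, which can be absorbed into $Z$. So the remaining current is trivial. Finally, variational derivatives annihilate $D_xZ$, so $P$ is unique.
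\end{proof}

The adjoint solution $\varphi(t)y$ used in \cite{YF} corresponds to the term $y\psi_1$. The families with $\psi_2$ and $\psi_3$ involve the memory operator itself. Both proofs also apply to $\Lambda=\p_t$, where (4.3) becomes the known family of KP multipliers with arbitrary functions of time \cite{AR}.

\section{Conclusion}

We have extended the classification of point symmetries of the time fractional KP equation to all differential orders, to characteristics with arbitrary dependence on the time history, and to every kernel satisfying (1.4). Dispersion and nonlinearity force each symmetry to be a point symmetry. Memory then removes the arbitrary functions of time that the classical KP algebra contains, and the scaling survives only for the Riemann-Liouville kernel. The same obstruction determines all conserved currents, and the underlying existence lemma yields convergent scale-invariant solutions.

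For characteristics and currents with memory, our statements describe their values on resting solutions. All objects considered here are of finite order in $x$ and $y$. The higher flows of the classical KP hierarchy involve $\p_x^{-1}$, and our results do not decide whether Eq.~(1.2) has symmetries of that kind.

\end{document}
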